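\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\RFC}{\mathrm{RFC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\D}{\mathfrak{D}}

\begin{document}

\title[Demazure crystals, one column at a time]
{Demazure crystals for Schubert polynomials,\\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced factorizations with cutoff index the monomials of a Schubert polynomial,
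and Assaf and Schilling proved that they form a disjoint union of Demazure
crystals. We give a short proof that stays inside the crystal of reduced
factorizations. The cutoff is replaced by an arbitrary flag of lower bounds, which
we raise one unit at a time. Each step either changes nothing or removes one
Demazure operator, and when no step remains, the first column splits off. The same
induction computes the index of each Demazure crystal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Schubert polynomials $\mathfrak{S}_w$ of Lascoux and
Sch\"utzenberger~\cite{LS82} represent Schubert classes in the cohomology of the
flag variety. By the formula of Billey, Jockusch and Stanley~\cite{BJS93}, they
count factorizations of reduced words into increasing blocks, subject to a lower
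bound, the cutoff, on the letters of each block.

Dropping the cutoff gives the Stanley symmetric functions~\cite{Sta84}. Edelman and
Greene~\cite{EG87} proved that these are Schur positive, and Morse and
Schilling~\cite{MS16} explained this by a crystal structure on the factorizations.
Schubert polynomials are in turn nonnegative sums of Demazure
characters~\cite{LS90,RS95}. Assaf and Schilling~\cite[Theorem~5.11]{AS18} gave the
crystal form of this fact: the cutoff truncates each component of the
Morse--Schilling crystal to a Demazure crystal, indexed by the shape of the lift of
its Edelman--Greene tableau. Their proof builds a second crystal on key tableaux,
identifies it with the help of a known character formula, and transports it by weak
Edelman--Greene insertion, whose theory in~\cite{Ass21} rests on weak dual
equivalence.

In this paper we prove their theorem (Theorem~\ref{thm:main}) by following the
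first letter of each block under the raising operators. The argument is a single
induction, Theorem~\ref{thm:flag}, which allows arbitrary weakly increasing lower
bounds. It needs no key tableaux, recording tableaux, left or right keys, or prior
knowledge of the character. We quote only the basic properties of Demazure
crystals, of the Edelman--Greene tableau and of the Morse--Schilling crystal.

The lift as first printed in~\cite{AS18} does not always have the right shape (see
Remark~\ref{rem:printed}), and the corrigendum~\cite{AS24} replaces it by the lift
of~\cite{Ass21}. We prove the corrected statement. Our induction gives the index by
a direct column-by-column rule, and Proposition~\ref{prop:lift} checks that this
rule agrees with the corrected lift. For that check we also quote one fact about
two-block factorizations from~\cite{Ass21}.

The closest earlier argument is due to Wen~\cite[Theorem~1.2]{Wen23}, who obtains
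factorizations with bounds weaker than the cutoff by applying Demazure operators to
those with cutoff, and then invokes~\cite{AS18}. Flagged Demazure characters
themselves go back to Reiner and Shimozono~\cite{RS95}. Lemma~\ref{lem:flag} is a
step of this kind. What we add is that the bounds can be pushed past the cutoff
until a column splits off, so that the recursion proves the theorem instead of
starting from it. Alternating Demazure operators with the removal of a column is
the pattern of Magyar's formula for Schubert polynomials~\cite{Mag98}, and our
column rule is Mason's construction of skyline fillings~\cite{Mas09}, adapted to
increasing tableaux. Crystal operators on pipe dreams appear in~\cite{Len04,GMS24}.
General criteria for recognizing Demazure crystals, which we do not need, are given
in~\cite{AG25,PW26}.

Section~\ref{sec:crystal} collects the background. Section~\ref{sec:flags} proves
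the lemmas on first letters and flags and defines the column rule.
Section~\ref{sec:main} carries out the induction, compares the rule with the lift,
and deduces the main theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crystal structure on reduced factorizations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:crystal}

We recall Demazure crystals in Section~\ref{sec:demazure} and the Morse--Schilling
crystal in Section~\ref{sec:RF}, using the conventions of~\cite{AS18}. The integer
$n$ is fixed throughout. Vectors have $n$ entries and are compared entrywise,
$\delta_i$ is the $i$th unit vector, and the simple transposition $s_i$ exchanges
entries $i$ and $i+1$.

\subsection{Demazure crystals}
\label{sec:demazure}

Let $B(\lambda)$ be the $\mathfrak{gl}_n$-crystal of highest weight $\lambda$, with
operators $e_i,f_i$ for $1\leqslant i<n$; see~\cite{BS17}. Every element can be
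raised to the unique highest weight element $u_\lambda$. If $e_i$ and $f_i$ can be
applied to $u$ exactly $\varepsilon_i(u)$ and $\varphi_i(u)$ times, then
\begin{equation}
\label{e:phi}
  \varphi_i(u)-\varepsilon_i(u)=\wt(u)_i-\wt(u)_{i+1}.
\end{equation}
Each rearrangement $\mu$ of $\lambda$ is the weight of exactly one element $u_\mu$,
and all weights lie in the convex hull of these rearrangements.

The \defn{Demazure operator} $\D_i$ sends a subset $Y$ of a crystal to
\[
  \D_iY=\{u \mid e_i^k(u)\in Y \text{ for some } k\geqslant0\}.
\]
For a reduced expression $v=s_{i_1}\cdots s_{i_p}$ in $S_n$, the \defn{Demazure
crystal} is $B_v(\lambda)=\D_{i_1}\cdots\D_{i_p}\{u_\lambda\}$. We say that $v$
\defn{sorts} the weak composition $a=v\cdot\lambda$.

\begin{theorem}[\cite{Kas93}; see also {\cite[Chapter~13]{BS17}}]
\label{thm:kashiwara}
The set $B_v(\lambda)$ depends only on $a=v\cdot\lambda$; denote it by $B_a$. Then
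\[
  \D_iB_a=\begin{cases} B_{s_ia} & \text{if } a_i>a_{i+1},\\
                        B_a      & \text{otherwise.}\end{cases}
\]
The character of $B_a$ is the character $\kappa_a$ of the Demazure module, which is
generated by a vector of weight $a$ under the upper triangular matrices.
\end{theorem}

In particular, $u_a\in B_a$, and every weight $\mu$ of $B_a$ satisfies
\begin{equation}
\label{e:dominance}
  \mu_j+\cdots+\mu_n\leqslant a_j+\cdots+a_n\qquad\text{for all } j.
\end{equation}

\subsection{Crystal operators on reduced factorizations}
\label{sec:RF}

For $w\in S_n$, let $\RF^n(w)$ be the set of \defn{reduced factorizations}
$r=r^n\cdots r^1$, that is, reduced words for $w$ cut into $n$ increasing, possibly
empty blocks. All letters lie in $\{1,\ldots,n-1\}$. We treat blocks as sets and set
$\wt(r)_i=|r^i|$. The factorization satisfies the \defn{cutoff} if all letters of
$r^i$ are at least $i$ for every $i$, and $\RFC(w)$ is the set of these. In examples
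we omit empty blocks on the left.

\begin{definition}[\cite{MS16}]
Let the letters of $r^i$, from largest to smallest, each take the smallest strictly
larger letter of $r^{i+1}$ not yet taken, if there is one. Let $L_i(r)$ be the set
of letters of $r^{i+1}$ that are not taken. If $L_i(r)$ is empty, then $e_i(r)=0$.
Otherwise let $x=\max L_i(r)$, and let $y$ be maximal with
$x,x+1,\ldots,y\in r^{i+1}$. Then $e_i$ deletes $x$ from $r^{i+1}$ and adds $y$ to
$r^i$. The operator $f_i$ is the partial inverse of $e_i$.
\end{definition}

For example, $e_1\bigl((235)(14)\bigr)=(25)(134)$.

An \defn{increasing tableau} is a filling of a partition diagram that strictly
increases along rows and up columns, row $1$ being the lowest. Its reading word
lists the rows from top to bottom. Every reduced word is Coxeter--Knuth equivalent
to the reading word of exactly one increasing tableau, its Edelman--Greene insertion
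tableau~\cite[Section~6]{EG87}. We write $P(r)$ for this tableau when the word is
that of $r$.

\begin{theorem}[{\cite[Theorems~3.5 and~4.11]{MS16}}]
\label{thm:MS}
The operators $e_i,f_i$ make $\RF^n(w)$ a crystal. Each connected component is
isomorphic to some $B(\lambda)$, and $P$ is constant on it.
\end{theorem}

We write $C(T)$ for the component with highest weight element $T$, and $B_a(T)$ for
the copy of $B_a$ inside it. The operators on a subset such as $\RFC(w)$ are
obtained by restriction, with value $0$ whenever the result leaves the subset.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demazure operators on flagged factorizations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:flags}

Section~\ref{sec:first} records how $e_i$ affects the first letters of the blocks.
We apply this to flags in Section~\ref{sec:raise}. In Section~\ref{sec:place} we
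define the weak composition that will index the Demazure crystal.

\subsection{Combinatorics of first letters}
\label{sec:first}

Let $m_i(r)$ be the first letter of $r^i$, with $m_i(r)=n$ if $r^i$ is empty, and
let $m(r)=(m_1(r),\ldots,m_n(r))$.

\begin{lemma}
\label{lem:pair}
Suppose that $r^{i+1}$ is not empty. If $m_{i+1}(r)\leqslant m_i(r)$, then
$m_{i+1}(r)\in L_i(r)$. If $m_i(r)<m_{i+1}(r)$, then deleting the first letters of
both $r^i$ and $r^{i+1}$ does not change $L_i(r)$; in particular
$m_{i+1}(r)\notin L_i(r)$.
\end{lemma}

\begin{proof}
In the first case no letter of $r^i$ can take $m_{i+1}(r)$. In the second case, the
letters of $r^i$ that are at least $m_{i+1}(r)$ choose first, and the deletion does
not affect their choices. The other $p\geqslant1$ letters of $r^i$ are smaller than
all letters of $r^{i+1}$. They take the $p$ smallest letters still available (all of
them, if there are fewer), beginning with $m_{i+1}(r)$. After the deletion, $p-1$
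letters take the same ones apart from $m_{i+1}(r)$.
\end{proof}

Applying the lemma repeatedly recovers the known description of highest weight
elements: they are the factorizations $T$ whose blocks $T^1,T^2,\ldots$ are the rows
of an increasing tableau. We identify $T$ with this tableau, so that $P(T)=T$, and
$m(T)$ is its first column padded with entries $n$. By Theorem~\ref{thm:MS},
\begin{equation}
\label{e:component}
  C(T)=\{r\in\RF^n(w)\mid P(r)=T\}.
\end{equation}

\begin{lemma}
\label{lem:min}
Suppose that $e_i(r)\neq0$.
\begin{enumerate}
\item[(a)] Passing from $r$ to $e_i(r)$ preserves $\min(m_i,m_{i+1})$ and all $m_j$
  with $j\neq i,i+1$, and it does not decrease $m_{i+1}$.
\item[(b)] If $m_i(r)<m_{i+1}(r)$, then $m(e_i(r))=m(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only blocks $i$ and $i+1$ change. Before and after, they form reduced words for the
same permutation, and so they use the same set of letters. Block $i+1$ only loses a
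letter. This proves (a). In case (b) the letter lost is not $m_{i+1}(r)$, by
Lemma~\ref{lem:pair}. Hence $m_{i+1}$ is preserved, and then so is $m_i$ by (a).
\end{proof}

\subsection{Raising a flag}
\label{sec:raise}

\begin{definition}
A \defn{flag} is an integer vector $b$ with
$1\leqslant b_1\leqslant\cdots\leqslant b_n\leqslant n$. It is \defn{strict} if no
value other than $n$ is repeated. We set
\[
  \RF_b(w)=\{r\in\RF^n(w)\mid m(r)\geqslant b\},\qquad C_b(T)=C(T)\cap\RF_b(w).
\]
\end{definition}

For example, $b=(1,2,\ldots,n)$ gives $\RFC(w)$, and $m(T)$ is a strict flag for
every highest weight element $T$. Since $b_i\leqslant b_{i+1}$,
Lemma~\ref{lem:min}(a) shows that $\RF_b(w)$ is closed under raising operators.
Hence $C_b(T)$ is nonempty exactly when $b\leqslant m(T)$.

\begin{lemma}
\label{lem:flag}
If $b$ and $b'=b+\delta_{i+1}$ are flags and $b_i=b_{i+1}$, then
$C_b(T)=\D_i\,C_{b'}(T)$.
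\end{lemma}

\begin{proof}
Since $b_i=b_{i+1}$, membership in $C_b(T)$ depends on $m_i$ and $m_{i+1}$ only
through their minimum. By Lemma~\ref{lem:min}(a), $C_b(T)$ is a union of
$i$-strings. It contains $C_{b'}(T)$, and hence $\D_i\,C_{b'}(T)$. Conversely, let
$r\in C_b(T)$ be the top of its $i$-string. By Lemma~\ref{lem:pair}, either
$r^{i+1}$ is empty or $m_{i+1}(r)>m_i(r)\geqslant b_i$. In both cases
$r\in C_{b'}(T)$.
\end{proof}

\begin{lemma}
\label{lem:slack}
Let $b$ be a strict flag. For $r\in C_b(T)$, let $d(r)$ be the least $j$ with
$m_j(r)>b_j$, or $\infty$ if there is none. Then $d(r)=d(T)$. In particular, if
$b=m(T)$, then $m(r)=b$ for all $r\in C_b(T)$.
\end{lemma}

\begin{proof}
It suffices to show that $d(e_i(r))=d(r)$ whenever $e_i(r)\neq0$. If
$m_i(r)<m_{i+1}(r)$, this follows from Lemma~\ref{lem:min}(b). Otherwise, as
$r^{i+1}$ is nonempty and $b$ is strict, we have
$m_i(r)\geqslant m_{i+1}(r)\geqslant b_{i+1}>b_i$. By Lemma~\ref{lem:min}(a), both
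$r$ and $e_i(r)$ then have $m_i>b_i$, and they have the same $m_j$ for $j<i$.
\end{proof}

\subsection{Placing a tableau against a flag}
\label{sec:place}

\begin{definition}
\label{def:place}
Let $T$ be a highest weight element and $b\leqslant m(T)$ a flag. Give rows
$1,\ldots,n$ the \defn{thresholds} $t=b$, and say that row $i$ \defn{admits} $x$ if
$x\geqslant t_i$. To \defn{place $T$ against $b$}, treat the columns of $T$ from
left to right as follows.
\begin{enumerate}
\item Take the entries of the column from smallest to largest, and put each in the
  highest row that admits it and is still empty in this column.
\item Reset $t_i$ to $x+1$ if row $i$ received $x$, and to $n$ if it received
  nothing.
\end{enumerate}
Let $a(T,b)_i$ be the number of entries put in row $i$, and write
$a(T)=a(T,(1,2,\ldots,n))$.
\end{definition}

The procedure never gets stuck. Indeed, the $j$th smallest entry of a column is
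admitted by at least $j$ rows: for the first column because $b\leqslant m(T)$, and
for later ones because $T$ is increasing. A row that receives nothing admits nothing
afterwards. So the result is left-justified and has the same column heights as $T$,
which makes $a(T,b)$ a rearrangement of $\wt(T)$.

For example, let $T=(25)(134)$, $n=6$ and $b=(1,\ldots,6)$. The entries $1,2$ go to
rows $1,2$. Next $3$ goes to row $2$ and $5$ to row $1$, and finally $4$ goes to row
$2$. Thus $a(T)=(2,3,0,0,0,0)$.

\begin{lemma}
\label{lem:place}
If $b$ and $b'=b+\delta_{i+1}\leqslant m(T)$ are flags and $b_i=b_{i+1}$, then
$a(T,b)$ is obtained from $a(T,b')$ by putting entries $i$ and $i+1$ in weakly
increasing order.
\end{lemma}

\begin{proof}
Consider one column, placed with thresholds $t$. An entry goes to row $i$ or $i+1$
exactly when no empty row above these two admits it and an empty one of the two
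does. While both are empty, the last condition on an entry $x$ reads
$x\geqslant\min(t_i,t_{i+1})$. Once one of them holds $x$, the other admits a later
entry $y$ if and only if $y\geqslant\max(t_i,t_{i+1})$. This is clear if its
threshold is the maximum, and otherwise $y>x\geqslant\max(t_i,t_{i+1})$, so that
both statements hold.

It follows that the set of entries sent to rows $i,i+1$, and the rows of all other
entries, do not change when $t_i$ and $t_{i+1}$ are exchanged. Nor do they change
when $t_i=t_{i+1}$ and $t_{i+1}$ is increased by one, since $y>x\geqslant t_i$
forces $y\geqslant t_i+1$. Moreover, if $t_i\geqslant t_{i+1}$, then the first entry
to reach the two rows goes to row $i+1$, and the new thresholds again satisfy
$t_i\geqslant t_{i+1}$.

Now place $T$ against $b$ and against $b'$. By induction, after each column the two
threshold vectors agree up to $s_i$. The two shapes therefore agree outside rows
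$i,i+1$, and these two rows together have equally many cells in each column.
Against $b$, row $i$ has a cell in a column only if row $i+1$ does.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demazure crystal structure for Schubert polynomials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:main}

In Section~\ref{sec:induction} we show that every nonempty $C_b(T)$ is a Demazure
crystal and find its index. Section~\ref{sec:lift} translates the index into the
language of weak insertion tableaux, and Section~\ref{sec:cutoff} specializes to the
cutoff.

\subsection{Demazure crystals on flagged factorizations}
\label{sec:induction}

\begin{theorem}
\label{thm:flag}
Let $T\in\RF^n(w)$ be a highest weight element and let $b\leqslant m(T)$ be a flag.
Then $C_b(T)=B_{a(T,b)}(T)$.
\end{theorem}

\begin{proof}
Write $c=m(T)$. We use induction on the length of $w$ and, for fixed $T$, on
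$\sum_j(c_j-b_j)$. If $T$ is empty, both sides are $\{T\}$. Assume that $T$ has
$k\geqslant1$ rows.

\smallskip
\emph{Case 1: $b$ is not strict.} Take $i$ maximal with $b_i=b_{i+1}<n$. Then
$b'=b+\delta_{i+1}$ is a flag, and $b'\leqslant c$ because $c$ is strict. By
Lemma~\ref{lem:flag}, induction, and Theorem~\ref{thm:kashiwara} combined with
Lemma~\ref{lem:place},
\[
  C_b(T)=\D_i\,C_{b'}(T)=\D_i\,B_{a(T,b')}(T)=B_{a(T,b)}(T).
\]

\smallskip
\emph{Case 2: $b$ is strict and $b\neq c$.} Take $i$ minimal with $b_i<c_i$. Then
$b'=b+\delta_i$ is a flag with $b'\leqslant c$. By Lemma~\ref{lem:slack}, every
$r\in C_b(T)$ has $m_i(r)>b_i$, so $C_b(T)=C_{b'}(T)$. The value $b_i$ does not
occur in the first column of $T$, since $c_j=b_j<b_i$ for $j<i$ and $c_j>b_i$ for
$j\geqslant i$. Hence $a(T,b)=a(T,b')$, and induction applies.

\smallskip
\emph{Case 3: $b=c$.} For $r\in\RF^n(w)$ with $m(r)=c$, let $\bar r$ be obtained by
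deleting the first letters $c_1<\cdots<c_k$ of the nonempty blocks. Put
\[
  c^+=(c_1+1,\ldots,c_k+1,n,\ldots,n).
\]
For $j<i\leqslant k$, a letter larger than $c_i$ is at least $c_j+2$ and so commutes
with $c_j$. The word of $r$ is therefore equivalent, by commutations, to
$c_k\cdots c_1$ followed by the word of $\bar r$. Taking $r=T$ shows that
$w=s_{c_k}\cdots s_{c_1}\bar w$, where $\bar w$ has length $k$ less than $w$. The
same commutations, read in both directions, show that $r\mapsto\bar r$ is a
bijection
\[
  \{r\in\RF^n(w)\mid m(r)=c\}\longrightarrow\RF_{c^+}(\bar w).
\]
We have $L_i(r)=L_i(\bar r)$ for $i<k$ by Lemma~\ref{lem:pair}, and both sets are
empty for $i\geqslant k$. So the bijection commutes with every $e_i$. By
Lemma~\ref{lem:slack} its domain contains $C_c(T)$. An element lies in the component
of the highest weight element to which it can be raised, so the bijection maps
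$C_c(T)$ onto $C_{c^+}(\bar T)$.

Placing $T$ against $c$ puts $c_j$ in row $j$ and leaves the thresholds $c^+$. Hence
\[
  a(T,c)=a(\bar T,c^+)+\delta_1+\cdots+\delta_k,
\]
and both compositions vanish beyond position $k$. Choose $v\in S_k$ sorting
$a(\bar T,c^+)$, with reduced expression $s_{i_1}\cdots s_{i_p}$. Then $v$ also sorts
$a(T,c)$, and by induction
\begin{equation}
\label{e:bar}
  C_{c^+}(\bar T)=\D_{i_1}\cdots\D_{i_p}\{\bar T\}.
\end{equation}
For $i<k$ and $r\in C_c(T)$, we have $\varepsilon_i(r)=\varepsilon_i(\bar r)$, and
so $\varphi_i(r)=\varphi_i(\bar r)$ by~\eqref{e:phi}. Thus, whenever
$Y\subseteq C_c(T)$ and $\D_i\bar Y\subseteq C_{c^+}(\bar T)$, the inverse bijection
carries $\D_i\bar Y$ onto $\D_iY$. This applies to each operator in~\eqref{e:bar},
because every intermediate set is contained in the final one. We conclude that
$C_c(T)=\D_{i_1}\cdots\D_{i_p}\{T\}=B_{a(T,c)}(T)$.
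\end{proof}

For example, take $T=(25)(134)$ and $b=m(T)$, and list only the first two entries of
each flag. Case~3 leads to $(5)(34)$ with flag $(2,3)$. Cases 2, 1 and 2 raise this
flag to $(3,3)$, $(3,4)$ and $(3,5)$, the middle step contributing $\D_1$. Two more
uses of Case~3 empty the tableau. Thus $C_b(T)=\D_1\{T\}$.

\subsection{Weak insertion tableaux}
\label{sec:lift}

The \defn{weak insertion tableau} of $r$ is $\widehat P(r)=\lift(P(r))$.
By~\cite{AS24}, the lift is that of~\cite[Definition~4.22]{Ass21}, which we recall in
the form given in~\cite[Section~3.2]{Wen23}.

It is built from an operation on pairs $(\tau,\sigma)$ of increasing words with
$\tau\sigma$ reduced~\cite[Definition~4.17]{Ass21}. This operation matches some
letters of $\sigma$ with distinct letters of $\tau$, transfers the unmatched letters
of $\sigma$ to $\tau$, and lowers certain remaining letters by one. We need only two
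properties of the resulting increasing words $(\tilde\tau,\tilde\sigma)$. First,
$|\tilde\tau|\geqslant\max(|\tau|,|\sigma|)$, as the description shows. Second,
$\tilde\tau\tilde\sigma$ is Coxeter--Knuth equivalent to
$\tau\sigma$~\cite[Lemma~4.18]{Ass21}.

\begin{definition}[\cite{Ass21}]
Let $T$ be a highest weight element with $k$ rows. For $i<k$, the operator $\lift_i$
applies the above operation to $(r^{i+1},r^i)$ if doing so keeps the first letter of
block $i+1$, and otherwise fixes $r$. The composite
$\lift_{[i,j]}=\lift_j\circ\cdots\circ\lift_i$ acts \defn{faithfully} if each factor
changes its argument. Starting from $T$, repeatedly apply the faithful
$\lift_{[i,j]}$ with $j$ maximal and then $i$ minimal, until there is none. Putting
each nonempty block of the result in the row given by its first letter yields
$\lift(T)$.
\end{definition}

The next proof shows that this is the usual greedy walk to the lowest weight element
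of a Demazure crystal; compare~\cite[Section~3.1]{PW26}.

\begin{proposition}
\label{prop:lift}
For every highest weight element $T$, we have $\sh(\lift(T))=a(T)$.
\end{proposition}

\begin{proof}
Let $c=m(T)$, $a=a(T,c)$ and $Y=C_c(T)$, so that $Y=B_a(T)$ by
Theorem~\ref{thm:flag}. For a rearrangement $\mu$ of $\wt(T)$, write $u_\mu$ for the
element of $C(T)$ of weight $\mu$. By~\eqref{e:phi}, if $\mu_i>\mu_{i+1}$, then a
power of $e_i$ takes $u_{s_i\mu}$ to $u_\mu$.

\emph{One step.} Let $u_\mu\in Y$, and apply the two-word operation to its blocks
$i+1$ and $i$. The result $r$ lies in $C(T)$ by~\eqref{e:component}. Its weight is
$\mu-q(\delta_i-\delta_{i+1})$ with $q\geqslant\max(0,\mu_i-\mu_{i+1})$. No weight of
$C(T)$ has larger Euclidean norm than $\mu$, so equality holds. Thus $r=u_\mu$ if
$\mu_i\leqslant\mu_{i+1}$, and $r=u_{s_i\mu}$ otherwise. By
Lemmas~\ref{lem:min}(a) and~\ref{lem:slack}, $r$ keeps the first letter $c_{i+1}$ of
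block $i+1$ if and only if $r\in Y$. So $\lift_i$ changes $u_\mu$ exactly when
$\mu_i>\mu_{i+1}$ and $u_{s_i\mu}\in Y$, and it then gives $u_{s_i\mu}$.

\emph{The walk.} Suppose the algorithm has reached $u_\mu\in Y$. Let $p$ be the last
position where $\mu$ and $a$ differ, with $p=0$ if $\mu=a$, and assume
$\mu_1\geqslant\cdots\geqslant\mu_p$. This holds at the start. A faithful
$\lift_{[i,j]}$ moves the entry $\mu_i$ to position $j+1$, past strictly smaller
entries. If $j+1\geqslant p$, then~\eqref{e:dominance} gives
$\mu_{j+1}<\mu_i\leqslant a_{j+1}$, which is impossible for $j+1>p$. In particular,
the algorithm stops if $p=0$.

If $p>0$, let $h$ be the last index at most $p$ with $\mu_h=a_p$; then $h<p$. A
faithful $\lift_{[i,p-1]}$ needs $\mu_{i+1}<\mu_i\leqslant a_p$, and hence
$i\geqslant h$. Moving $\mu_h$ to position $p$ gives the composition $\nu$ obtained
from $a$ by sorting its first $p-1$ entries into weakly decreasing order. The
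element $u_\nu$ is reached from $u_a\in Y$ by raising operators, and the
intermediate elements of the move are reached from $u_\nu$ in the same way. All of
them lie in $Y$, so $\lift_{[h,p-1]}$ is faithful and is the one chosen. The
assumption holds for $\nu$ with a smaller $p$. The algorithm therefore ends at $u_a$.

Block $j$ of $u_a$ begins with $c_j$, so $\sh(\lift(T))$ is $a$ with its $j$th entry
moved to position $c_j$ for each $j\leqslant k$. This is $a(T)$: placing $T$ against
$(1,\ldots,n)$ puts $c_j$ in row $c_j$ instead of row $j$, and the later columns are
then placed in the same way among the occupied rows.
\end{proof}

\begin{remark}
\label{rem:printed}
The lift originally printed in~\cite[Section~5.2]{AS18} raises the entries of each
column from the top down and preserves their order. It fixes $T=(25)(134)$, whose
shape $(3,2)$ indexes a Demazure crystal with one element. But $f_1(T)=(235)(14)$
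also satisfies the cutoff, so the theorem fails for that rule.
Definition~\ref{def:place} is a small repair of it: treat each column from the
smallest entry up, and do not insist on preserving the order.
\end{remark}

\subsection{Reduced factorizations with cutoff}
\label{sec:cutoff}

We can now deduce~\cite[Theorem~5.11]{AS18}, as corrected in~\cite{AS24}.

\begin{theorem}
\label{thm:main}
For $w\in S_n$, the operators $e_i$ and $f_i$ with $1\leqslant i<n$ give an
isomorphism of crystals
\[
  \RFC(w)\cong\bigsqcup_{\substack{r\in\RFC(w)\\ e_i(r)=0\text{ for all }i}}
  B_{w(r)}(\wt(r)),
\]
where $w(r)$ is the shortest permutation sorting $\sh(\widehat P(r))$. Moreover,
$\sh(\widehat P(r))=a(r)$.
\end{theorem}

\begin{proof}
Let $b=(1,2,\ldots,n)$. The set $\RFC(w)=\RF_b(w)$ is closed under raising
operators, and every highest weight element $T$ of $\RF^n(w)$ satisfies
$m(T)\geqslant b$. So these $T$ are exactly the elements indexing the union, and
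$\RFC(w)$ is the disjoint union of the sets $C_b(T)$. By Theorem~\ref{thm:flag}, the
isomorphism $C(T)\cong B(\wt(T))$ carries $C_b(T)$ onto $B_{a(T)}$. Since $P(T)=T$,
Proposition~\ref{prop:lift} gives $a(T)=\sh(\widehat P(T))$.
\end{proof}

For example, the highest weight elements for $w=153264$ are $(4)(35)(23)$ and
$(4)(3)(235)$. Omitting trailing zeros, their placements have shapes $(0,2,1,2)$ and
$(0,3,1,1)$. The components are therefore $B_{s_1s_3s_2s_3}(2,2,1)$ and
$B_{s_1s_2s_3}(3,1,1)$, as in~\cite{AS18}.

By~\cite{BJS93}, $\mathfrak{S}_w$ is the sum of $x^{\wt(r)}$ over
$r\in\RFC(w^{-1})$. Taking characters recovers the expansion of~\cite{LS90,RS95},
with the indices computed by Definition~\ref{def:place}.

\begin{corollary}
For $w\in S_n$, we have
\[
  \mathfrak{S}_w=\sum_T\kappa_{a(T)},
\]
summed over the increasing tableaux $T$ whose reading word is a reduced word for
$w^{-1}$.
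\end{corollary}

\end{document}
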